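\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}_{+}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lead}{\rightsquigarrow}

\begin{document}
\title[Infinite cycles in regenerative permutations]{Infinite cycles in regenerative random permutations of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-shifted permutation of $\N$ is built from independent copies of a variable $X$ with distribution $p$. Pitman and Tang showed that its cycles are finite when its splitting times are recurrent. For every almost decreasing $p$, in particular for every eventually nonincreasing $p$, we prove that it has infinite cycles if and only if $\sum_n 1/\E\min(X,n)^2<\infty$. We also give a necessary and sufficient condition for positive recurrence of permutations biased by a residual allocation model.
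\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Random permutations which favor the identity appear in several settings:
\begin{itemize}
\item statistics, as multistage ranking models \cite{FV};
\item combinatorial probability, as absorption processes \cite{Raw} and as limits of Mallows permutations \cite{GO};
\item statistical mechanics, as Gibbs measures on permutations of a point set \cite{BR}.
\end{itemize}
When the underlying set is infinite, the first thing to decide is whether there are infinite cycles.

The starting point of this article is the work of Pitman and Tang \cite{PT}, who approached this question through regeneration. A permutation $\Pi$ of $\N:=\{1,2,\ldots\}$ \emph{splits} at $n$ if it maps $[n]:=\{1,\ldots,n\}$ onto itself. The splitting times cut $\N$ into \emph{components}, each a union of cycles. In the two models below the splitting times form a renewal process, and $\Pi$ is called \emph{positive recurrent}, \emph{null recurrent} or \emph{transient} when this process is. A recurrent permutation has finite components, hence finite cycles. A transient one has an infinite component, and renewal theory does not say what happens inside it.

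\begin{definition}[\cite{PT}]
Let $p=(p_1,p_2,\ldots)$ be a probability distribution on $\N$ with $p_1>0$, and let $X,X_1,X_2,\ldots$ be i.i.d.\ with distribution $p$. The \emph{$p$-shifted permutation} $\Pi$ is obtained by taking for $\Pi_i$ the $X_i$-th smallest element of $\N\setminus\{\Pi_1,\ldots,\Pi_{i-1}\}$.
\end{definition}

Geometric $p$ gives the infinite Mallows permutation. By \cite[Proposition 1.4]{PT}, the splitting times of $\Pi$ form a renewal process with
\begin{equation}\label{un}
u_n:=\P(\Pi\mbox{ splits at }n)=\prod_{j=1}^n\P(X\le j).
\end{equation}
Thus $\Pi$ is positive recurrent if and only if $\E X<\infty$, and all its cycles are finite if $\sum_n u_n=\infty$. Our main result replaces this sufficient condition by an exact one. Call $p$ \emph{almost decreasing} if for some $\omega\in(0,1]$,
\begin{equation}\label{AD}
p_k\ge\omega\sup_{j\ge k}p_j\qquad\mbox{for all large }k.
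\end{equation}
This holds if $p$ is eventually nonincreasing, and also if $p$ is regularly varying. It allows tails that are arbitrarily heavy, or that drop abruptly along a sparse set of scales. Put
$$v(t):=\E\big[(X\wedge t)^2\big].$$

\begin{theorem}\label{main}
Let $\Pi$ be a $p$-shifted permutation of $\N$, with $p_1>0$ and $p$ almost decreasing.
\begin{enumerate}[$(i)$]
\item If $\sum_n 1/v(n)=\infty$, then almost surely every cycle of $\Pi$ is finite.
\item If $\sum_n 1/v(n)<\infty$, then for each $\kappa\ge1$,
$$\lim_{x\to\infty}\P(x+1,\ldots,x+\kappa\mbox{ lie on $\kappa$ distinct infinite cycles})=1.$$
Hence $\Pi$ almost surely has infinitely many infinite cycles, and the proportion of points of $[n]$ lying on finite cycles tends to $0$ in probability.
\end{enumerate}
\end{theorem}

For instance, an almost decreasing $p$ with $\P(X>n)\asymp n^{-\alpha}$ gives infinite cycles exactly when $\alpha<1$. On a finer scale, the threshold for infinite cycles is different from the threshold for transience.

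\begin{corollary}
Let $p$ be as in Theorem \ref{main}, with $\P(X>n)\asymp(\log n)^\beta/n$. Then $\Pi$ is positive recurrent for $\beta<-1$, null recurrent for $-1\le\beta<0$, and transient for $\beta>0$. It has infinite cycles if and only if $\beta>1$. So for $0<\beta\le1$ it has an infinite component made up entirely of finite cycles.
\end{corollary}

This follows from \eqref{un} and $v(n)\asymp n(\log n)^\beta$. We expect Theorem \ref{main} to hold without \eqref{AD}, but we have not proved this. The hypothesis is used to spread out the endpoint of a long jump, which fails, for example, when $p$ has lacunary support.

We know of no earlier result on the cycles of transient $p$-shifted permutations. The closest work is that of Gladkich and Peled \cite{GP}, who found the order of cycle lengths and diameters for Mallows permutations. The idea of exposing the permutation gradually while following its open arcs is taken from their paper. Cycle counts of Mallows permutations were studied further in \cite{HMV}, and Pinsky \cite{Pin} considered clustering for general $p$. For Gibbsian permutations of $\mathbb Z$, results on infinite cycles can be found in \cite{BR,KTW}. The series in Theorem \ref{main} is the one in Shepp's recurrence test \cite{Shepp} for symmetric unimodal random walks, although we make no use of that test.

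The second model of \cite{PT} is based on sampling with replacement.

\begin{definition}[\cite{PT}]
Let $W,W_1,W_2,\ldots$ be i.i.d.\ in $(0,1)$, and set $T_i:=\prod_{j\le i}(1-W_j)$ and $P_i:=T_{i-1}W_i$. The random distribution $P$ is a \emph{residual allocation model}. The \emph{$P$-biased permutation} lists the distinct values of a conditionally i.i.d.\ sample from $P$ in their order of appearance.
\end{definition}

According to \cite[Proposition 1.8]{PT}, this permutation is positive recurrent if $\xi:=-\log(1-W)$ is non-lattice and both $\xi$ and $\zeta:=-\log W$ have finite mean. See \cite{DPT} for exact formulas in a special case. None of the three assumptions is necessary.

\begin{theorem}\label{ram}
For every distribution of $W$ on $(0,1)$, the $P$-biased permutation is positive recurrent if and only if
\begin{equation}\label{GM}
\E\left[\frac{\zeta}{\varphi(\zeta)}\right]<\infty,\qquad\mbox{where }\varphi(y):=\E[\xi\wedge y].
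\end{equation}
\end{theorem}

If $\E\xi<\infty$, then \eqref{GM} says that $\E\zeta<\infty$. If $\P(\xi>y)\asymp y^{-a}$ and $\P(\zeta>y)\asymp y^{-b}$ with $0<a,b<1$, it says that $b>a$. Condition \eqref{GM} is the criterion of Goldie and Maller \cite{GM} for convergence of the perpetuity $\sum_iT_i/W_i$, and the short proof uses standard arguments from that theory.

\bigskip
{\bf Organization of the paper:}
\begin{itemize}
\item Section \ref{s2} exposes a $p$-shifted permutation one value at a time, and identifies times at which its state is regular.
\item Section \ref{s3} estimates the probability that one open path is joined to another, or to itself.
\item Section \ref{s4} proves Theorem \ref{main}$(ii)$, and Section \ref{s5} proves Theorem \ref{main}$(i)$.
\item Section \ref{s6} proves Theorem \ref{ram}, and can be read on its own.
\end{itemize}

\section{Exposure of $p$-shifted permutations}\label{s2}

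If $\E X<\infty$, then $v(n)\le n\,\E X$ and $\Pi$ is recurrent, so Theorem \ref{main} holds. In Sections \ref{s2}--\ref{s5} we therefore assume \eqref{AD} and $\E X=\infty$. Write
$$F(t):=\P(X>t),\qquad m(t):=\E[X\wedge t]=\int_0^tF(s)\,ds.$$
Then $m(t)\uparrow\infty$, $m(t)/t\downarrow0$, $m(t)^2\le v(t)=o(t^2)$ and $v(2t)\le4v(t)$. The letters $N$ and $b$ always denote powers of $2$, also in sums. Note that $\sum_n1/v(n)$ converges if and only if $\sum_NN/v(N)$ does. The positive constants $c,C$ depend only on $p$ unless otherwise stated.

We use a variant of Khintchine's representation of a decreasing density as a mixture of uniform densities. Let $\bar p_k:=\sup_{j\ge k}p_j$ and $w_k:=p_k/\bar p_k$. Then $w_k\le1$ for all $k$, and $w_k\ge\omega$ for large $k$. Enlarge the probability space so that the pairs $(X_i,M_i)$ are i.i.d.\ with
$$\P(X=k,\,M=l)=w_k(\bar p_l-\bar p_{l+1})\qquad\mbox{for }1\le k\le l.$$
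Call $(\Pi^{-1}_1,\ldots,\Pi^{-1}_n)$ the \emph{history up to time $n$}, and let $\F_n$ be generated by this history and by all the $M_i$. The following are $\F_n$-measurable:
$$U_n:=\{i:\Pi_i>n\},\qquad K_n:=\#(U_n\cap[n]),\qquad r_i(n):=\#\{t\le n:\Pi^{-1}_t\ge i\}.$$
So $r_i(n)$ counts the values in $[n]$ that are still free when $\Pi_i$ is chosen, and $K_n=r_{n+1}(n)$. Clearly $i\in U_n$ if and only if $X_i>r_i(n)$. Moreover
\begin{equation}\label{basic}
r_i(n)=n-i+1+\#\{j<i:\Pi_j>n\},\qquad n+X_i-r_i(n)\le\Pi_i<i+X_i\quad\mbox{for }i\in U_n.
\end{equation}
For $i\in U_n$ define the \emph{rate} of $i$ by
$$\mu_i(n):=\Big(\sum_{r_i(n)<k\le M_i}w_k\Big)^{-1}\ \ge\ \frac1{M_i}.$$
Given $\F_n$ and $j\in U_n$, to \emph{reset} $X_j$ means to give it a fixed value larger than $r_j(n)$, possibly larger than $M_j$, while the other $X_i$ keep their conditional distribution. This does not change the history up to time $n$.

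\begin{lemma}\label{cond}
Conditionally given $\F_n$, the following hold.
\begin{enumerate}[$(i)$]
\item The variables $X_i$, $i\in U_n$, are independent, and $X_i=k$ with probability $w_k\mu_i(n)$ for $r_i(n)<k\le M_i$.
\item For a finite set $I\subset U_n$ and given values $t_i$, the probability that $\Pi_i=t_i$ for all $i\in I$ is at most $\prod_{i\in I}\mu_i(n)$. This remains true if some $X_j$ with $j\notin I$ is reset.
\item Let $j\in U_n$, let $\sigma$ be a stopping time, and let $\mathcal E\in\F_\sigma$ be contained in $\{n\le\sigma\le2n,\ j\in U_\sigma\}$. Let $\P^j$ be the conditional law with $X_j$ reset to $3n$. Then
$$\E[\mu_j(\sigma);\mathcal E\mid\F_n]=\mu_j(n)\,\P^j(\mbox{one of the histories making up $\mathcal E$ occurs})\le\mu_j(n).$$
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ A sequence $(i_1,\ldots,i_n)$ of distinct indices determines the numbers $r_i(t)$ for $t\le n$. By induction on $i$, it is the history if and only if
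$$X_{i_t}=r_{i_t}(t)\ \mbox{ for }t\le n,\qquad X_i>r_i(n)\ \mbox{ for all other }i.$$
This is a product event, which gives $(i)$.

$(ii)$ Reveal the $X_i$ in increasing order of $i$. Given the earlier variables, at most one value of $X_i$ makes $\Pi_i=t_i$, and that value has probability at most $\mu_i(n)$.

$(iii)$ Take a history up to time $s\le2n$ which extends the given one and in which $j\in U_s$. By the product form, its conditional probability is its $\P^j$-probability multiplied by $\P(X_j>r_j(s)\mid\F_n)=\mu_j(n)/\mu_j(s)$. Sum over the histories making up $\mathcal E$. They are mutually exclusive, since none extends another.
\end{proof}

Fix constants
$$A:=4/p_1,\qquad D:=\lceil21(A+3)\rceil+1,\qquad 0<\eta\le2^{-D-3}.$$
The meaning of ``large'' may depend on $\eta$. When a time $n$ is understood we write $m:=m(n)$, and we put
$$O_n:=\{i\in U_n:i\le n+m/4\}.$$

\begin{definition}
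A time $n$ is \emph{regular} if
$$(a)\ \ m/2\le K_n\le2m,\qquad(b)\ \ \max_{t\le n}\Pi^{-1}_t\le n+Am,\qquad(c)\ \ \sum_{i\in O_n}\mu_i(n)\le\eta.$$
\end{definition}

These conditions are $\F_n$-measurable. Each index takes one value, so $r_i(n)\ge K_n-m/4$ for $i\le n+m/4$. Together with \eqref{basic}, this shows that $(a)$ implies, for large $n$,
\begin{equation}\label{age}
m/4\le r_i(n)\le n-i+3m\qquad\mbox{for }i\le n+m/4.
\end{equation}
The upper bound needs only $K_n\le2m$.

Choose $a_1$ with $m(a_1)\ge20$, and set $a_{k+1}:=a_k+\lfloor m(a_k)/20\rfloor$, so that $a_k\ge k$. Call $[a_k,a_{k+1})$ the $k$-th \emph{cell}. Let $n_k$ be the first regular time in this cell, with $n_k:=\infty$ if there is none. The cell is \emph{good} if $n_k<\infty$. Each $n_k$ is a stopping time. For large $k$ and $n$ in the $k$-th cell,
\begin{equation}\label{cells}
a_{k+2}\le n+m/4,\qquad n+(A+3)m\le a_{k+D}.
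\end{equation}
In particular, an integer lies in at most $D$ of the intervals $(n_k,n_k+Am(n_k)]$ with $k$ large.

\begin{lemma}\label{good}
There is $c_\eta>0$ such that $\P(n_k=\infty)\le\exp(-c_\eta m(a_k))$ for large $k$.
\end{lemma}

\begin{proof}
Write $a:=a_k$ and $\ell:=a_{k+1}-a_k$. Uniformly for $n$ in the cell, $m\sim m(a)\sim20\ell$. We have $K_n\le\sum_{i\le n}1(X_i>n-i)$, a sum of independent indicators with mean $m$. When $K_n\le2m$, \eqref{age} gives $K_n\ge\sum_{i\le n}1(X_i>n-i+3m)$, whose mean is at least $m-m(3m)=(1-o(1))m$. Next, an index $i$ with $X_i=1$ takes the least free value. So $(b)$ holds if $K_n\le2m$ and $(n,n+Am]$ contains at least $2m$ such indices, while their expected number is asymptotic to $4m$. By Chernoff's bounds, $(a)$ and $(b)$ hold throughout the cell except with probability $e^{-c\,m(a)}$.

It remains to treat the event that $(a)$ holds and $(c)$ fails throughout the cell. Let $B_n:=\{\Pi^{-1}_{n+1}\in O_n\}$. Since $\Pi^{-1}_{n+1}$ is the least $i$ with $X_i=r_i(n)+1$, Lemma \ref{cond}$(i)$ and \eqref{age} give
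$$\P(B_n\mid\F_n)\ge1-\prod_{i\in O_n}(1-\omega\mu_i(n))\ge\gamma:=1-e^{-\omega\eta}$$
whenever $(a)$ holds and $(c)$ fails. By Azuma's inequality, outside an event of probability $e^{-\gamma^2\ell/8}$, at least $\gamma\ell/2$ of the events $B_n$ in the cell then occur. By \eqref{basic} and \eqref{age}, each of them provides a different index $i=\Pi^{-1}_{n+1}$ with
$$X_i>m(a)/4\qquad\mbox{and}\qquad a<i+X_i\le a+4m(a).$$
The number of indices with these two properties is a sum of independent indicators with mean at most $4m(a)F(m(a)/4)=o(\ell)$. For large $k$, it reaches $\gamma\ell/2$ with probability at most $e^{-\gamma\ell/2}$.
\end{proof}

\section{Open paths}\label{s3}

At time $n$ the arrow $i\mapsto\Pi_i$ is known exactly when $i\notin U_n$. The known arrows form the cycles contained in $[n]$, together with disjoint open paths. Each open path starts at a point larger than $n$, continues inside $[n]$, and ends at a point of $U_n$. It may consist of a single point.

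If the cycle of $x$ is not contained in $[n]$, let the \emph{head} $h_n(x)$ be the first of the points $x,\Pi(x),\Pi^2(x),\ldots$ that lies in $U_n$. Otherwise $h_n(x)$ is undefined. For $j\in U_n$, let $g_n(j)$ be the first of the points $j,\Pi^{-1}(j),\ldots$ that exceeds $n$. Both maps are $\F_n$-measurable, and $g_n$ is the inverse of the restriction of $h_n$ to $(n,\infty)$. Note that $h_n(x)\in[n]\cup\{x\}$, and that the cycle of $x$ is infinite if and only if $h_n(x)$ is defined for arbitrarily large $n$. At a regular time, $(b)$ gives
\begin{equation}\label{start}
n<g_n(j)\le n+Am\qquad\mbox{for }j\in U_n\cap[n].
\end{equation}

For $i,j\in O_n$, possibly equal, write $i\lead j$ \emph{at time $n$} if there are $d\ge1$ and distinct $i_0=i,i_1,\ldots,i_{d-1}\in O_n$, with $i_1,\ldots,i_{d-1}\ne j$, such that
$$\Pi(i_e)=g_n(i_{e+1})\quad\mbox{for }0\le e<d,\qquad\mbox{where }i_d:=j.$$
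This happens whenever the forward orbit of $i$ reaches $j$, in at least one step, without exceeding $n+m/4$. Indeed, one lists the points of $U_n$ visited up to the first arrival at $j$. Consequently, if $n<\sigma\le n+m/4$ and $h_n(x)=i\in O_n$, then:
\begin{enumerate}[(P1)]
\item if $h_\sigma(x)$ is undefined, then $i\lead i$;
\item if $h_\sigma(x)=j\ne i$, then $j\in O_n$ and $i\lead j$, by arrows that belong to the history up to $\sigma$;
\item if $h_n(y)=j\in O_n\setminus\{i\}$ and $h_\sigma(y)=h_\sigma(x)$, then $i\lead j$ or $j\lead i$.
\end{enumerate}
For (P3), observe that two forward orbits of a bijection can meet only if one passes through the starting point of the other.

Call $i\in O_n$ \emph{safe} at time $n$ if $M_i\ge r_i(n)+Am$. The next lemma says that a safe head is joined to any given open path ending in $[n]$, including its own, with probability comparable to its rate.

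\begin{lemma}\label{join}
Let $n$ be large and regular, and let $i\in O_n$.
\begin{enumerate}[$(i)$]
\item For $j\in O_n$, we have $\P(i\lead j\mid\F_n)\le2\mu_i(n)$. If $j\ne i$, this remains true when $X_j$ is reset to any value.
\item If $i$ is safe and $j\in U_n\cap[n]$, then $\P(\Pi_i=g_n(j)\mid\F_n)\ge\frac\omega2\mu_i(n)$. If $j\ne i$, this remains true when $X_j$ is reset to any value larger than $r_j(n)+Am$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By Lemma \ref{cond}$(ii)$ and $(c)$, a union bound over $i_1,\ldots,i_{d-1}$ gives at most $\mu_i(n)\sum_{d\ge1}\eta^{d-1}$.

$(ii)$ Let $t:=g_n(j)$, and recall \eqref{start}. Any $l<i$ with $\Pi_l=t$ belongs to $O_n$. If $X_j$ is reset as stated, then $\Pi_j>t$ by \eqref{basic}. So in either case the probability that $t$ is taken by an index $l<i$ is at most $\eta\le1/2$. Given the earlier variables, if $t$ is not taken, then $\Pi_i=t$ exactly when $X_i=r_i(t)$. This value lies in $(r_i(n),r_i(n)+Am]$. By safety and \eqref{age}, it has probability at least $\omega\mu_i(n)$.
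\end{proof}

An unsafe head may have a large rate, and Lemma \ref{join}$(ii)$ does not apply to it. We now show that unsafe heads are dominated on average by safe ones. Given $x$, write
$$H_k:=h_{n_k}(x),\qquad Y_k:=\mu_{H_k}(n_k),$$
whenever $n_k<\infty$ and the head is defined.

\begin{lemma}\label{safe}
Let $k_0$ be large. Let $G_{k_0}\supset G_{k_0+1}\supset\cdots$ be events such that $G_k\in\F_{n_k}$, and such that on $G_k$ we have $n_k<\infty$ and $H_k$ is defined and belongs to $O_{n_k}$. Put
$$y_k:=\E[Y_k;G_k],\qquad s_k:=\E[Y_k;G_k,\ H_k\mbox{ is safe at time }n_k].$$
Then for $k\ge k_0$,
\begin{equation}\label{dom}
y_k\le2^{D+1}\Big(\eta\,2^{k_0-k}+\sum_{l=k_0}^k2^{l-k}s_l\Big).
\end{equation}
In particular, $\sum_ky_k\le2^{D+2}(\eta+\sum_ks_k)$.
\end{lemma}

\begin{proof}
We first bound the rate of a new head. Fix $l\ge k_0$, work on $G_l$, and put $n:=n_l$. By \eqref{cells}, (P2), Lemma \ref{cond}$(iii)$ and Lemma \ref{join}$(i)$,
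\begin{equation}\label{new}
\E[Y_{l+1};G_{l+1},\,H_{l+1}\ne H_l\mid\F_n]\le\sum_{j\in O_n\setminus\{H_l\}}\mu_j(n)\,\P^j(H_l\lead j)\le2\eta Y_l.
\end{equation}
Next, suppose that $i=H_l$ is unsafe at time $n$. Then \eqref{basic}, \eqref{age} and \eqref{cells} give
$$\Pi_i<i+M_i<n+(A+3)m\le a_{l+D},$$
so $H_{l+D}\ne i$.

Now let $k\ge k_0+D$. On $G_k$, either $H_k=H_{k-D}$, and this head was safe at time $n_{k-D}$, or $H_k=H_{l+1}\ne H_l$ for some $l$ with $k-D\le l<k$. By Lemma \ref{cond}$(iii)$, the expected rate of a fixed index does not increase. Combining this with \eqref{new} yields
$$y_k\le s_{k-D}+2\eta\sum_{l=k-D}^{k-1}y_l.$$
Also $y_k\le\eta$ for every $k\ge k_0$, by $(c)$. Since $2\eta\sum_{d=1}^D2^d\le1/2$, the number $z:=\max_{k_0\le l\le k}2^ly_l$ satisfies
$$z\le\eta\,2^{k_0+D}+2^D\sum_{l=k_0}^k2^ls_l+z/2,$$
and \eqref{dom} follows.
\end{proof}

\section{Permutations with infinite cycles}\label{s4}

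In this section we assume that $\sum_n1/v(n)<\infty$. The idea is that a head closes its cycle with probability of order $Y_k$ in the $k$-th cell, while in exchange it advances on average by order $Y_kv(n_k)$. So the cost of crossing $[N,2N)$ is of order at most $N/v(N)$.

Since $v$ is monotone, $v(n)/n\to\infty$. Summing the inequality $\sum_{N\le n}(X\wedge N)^2/N\le4(X\wedge n)$ over the distribution of $X$ then shows that $m(n)/\log n\to\infty$. By Lemma \ref{good}, almost surely all but finitely many cells are good.

For $j\le n$ define
$$\rho_j(n):=\min\big\{n,\ (j+X_j-n-(A+3)m)_+\big\},\qquad R_n:=\sum_{j\le n}\rho_j(n).$$
If $n$ is large and regular and $\rho_j(n)>0$, then \eqref{age} and \eqref{basic} give
\begin{equation}\label{far}
X_j\ge r_j(n)+Am+\rho_j(n),\qquad\Pi_j\ge n+Am+\rho_j(n).
\end{equation}

\begin{lemma}\label{supply}
There is $c_1>0$, depending only on $p$, such that almost surely $\E[R_n\mid\F_n]\ge c_1v(n)$ for all large $n$.
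\end{lemma}

\begin{proof}
Let $N$ be large, and let $b_0$ be the least power of $2$ that is at least $(A+3)m(2N)$. In this proof $b$ ranges over $b_0\le b\le N/4$. Put $s:=\sum_bb^2F(6b)$. From $v(t)=\int_0^t2uF(u)\,du$ we get $v(N)\le v(6b_0)+108s$. Here $v(6b_0)=o(m(N)^2)=o(v(N))$, so $s\ge c\,v(N)$.

Call $b$ \emph{heavy} if $b^2F(6b)\ge\frac s4(b/N)^{1/2}$. The other values of $b$ contribute at most $s/2$ to $s$. For heavy $b$, divide $[2N]$ into $2N/b$ blocks of length $b$. By Chernoff's bound, the probability that for some heavy $b$ some block contains fewer than $bF(6b)/2$ indices $j$ with $X_j>6b$ is at most
$$\sum_b\frac{2N}b\exp\Big(-\frac s{32N}\Big(\frac Nb\Big)^{1/2}\Big)\le C\Big(\frac Ns\Big)^3\le C\Big(\frac N{v(N)}\Big)^3.$$
This is summable over $N$, so almost surely there is no such block once $N$ is large.

For $n\in[N,2N)$, the intervals $(n-4b,n-2b]$ are disjoint, and each contains a block of length $b$. An index $j$ in this interval with $X_j>6b$ has $\rho_j(n)\ge b$. Hence $R_n\ge s/4$. So for a suitable $c_1$, almost surely $R_n\ge2c_1v(n)$ for all large $n$. By dominated convergence for conditional expectations, $\P(R_n<2c_1v(n)\mid\F_n)\to0$ almost surely, which proves the lemma.
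\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
Let $x_0$ be large, put $\mathcal X:=\{x_0+1,\ldots,x_0+\kappa\}$, and choose $k_0$ so that $x_0$ lies in cell $k_0+1$. Call cell $k$ \emph{rich} if it is good and the inequality of Lemma \ref{supply} holds at $n=n_k$. The probability that all cells $k\ge k_0$ are rich tends to $1$ as $x_0\to\infty$.

Let $G_k$ be the event that for every $l$ with $k_0\le l\le k$, cell $l$ is rich and $h_{n_l}$ is defined and injective on $\mathcal X$. If cell $k_0$ is rich, then $G_{k_0}$ holds, because $\mathcal X\subset(n,n+m/4]$ for $n=n_{k_0}$. On $G_k$ all the heads of points of $\mathcal X$ lie in $O_{n_k}$.

Fix $x\in\mathcal X$, and use the notation of Lemma \ref{safe}. Define $Z_k:=0$ off $G_k$. On $G_k$, with $n=n_k$, define
$$Z_k:=\sum_{j\le n,\ j\ne H_k,\ \rho_j(n)>0}\rho_j(n)\,1\big(\Pi(H_k)=g_n(j)\big).$$
At most one term is nonzero. If $H_k$ is safe, then conditioning on $X_j$ and using \eqref{far} and Lemma \ref{join}$(ii)$, we get
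\begin{equation}\label{gain}
\E[Z_k\mid\F_n]\ge\frac\omega2Y_k\big(\E[R_n\mid\F_n]-n\big)\ge c\,Y_kv(n).
\end{equation}

Suppose that $Z_k>0$, let $j$ be the contributing index, and put $t_k:=\Pi(H_k)$. Then $t_k\in(n_k,n_k+Am(n_k)]$. At time $t_k$ the head of $x$ changes to $j$, and it remains $j$ until time $\Pi_j$, which is at least $t_k+Z_k$ by \eqref{far}. So if $u\in[t_k,t_k+Z_k)$, then $t_k$ is the last time up to $u$ at which the head of $x$ changed. By the remark after \eqref{cells}, these intervals cover each $u$ at most $D$ times. Those with $a_k\in[N,2N)$ lie in $[0,7N]$, so their lengths sum to at most $7DN$. Taking expectations in \eqref{gain},
$$\sum_{k\ge k_0:\ a_k\in[N,2N)}s_k\le\frac{CN}{v(N)}.$$
Lemma \ref{safe} now gives
\begin{equation}\label{total}
\sum_{k\ge k_0}y_k\le C\eta+C\sum_{N>a_{k_0}/2}\frac N{v(N)},
\end{equation}
with $C$ independent of $\eta$.

If $G_k$ holds and cell $k+1$ is rich but $G_{k+1}$ fails, then by (P1) and (P3) we have $h_{n_k}(x)\lead h_{n_k}(y)$ for some $x,y\in\mathcal X$. By Lemma \ref{join}$(i)$ and \eqref{total},
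$$\limsup_{x_0\to\infty}\P(\mbox{some $G_k$ fails})\le C\kappa^2\eta.$$
If every $G_k$ holds, the points of $\mathcal X$ lie on infinite cycles. These cycles are distinct, since two points of the same infinite cycle eventually have the same head. As $\eta$ can be taken arbitrarily small, the limit in $(ii)$ follows. The remaining assertions follow by letting $\kappa\to\infty$, and by averaging the case $\kappa=1$ over $[n]$.
\end{proof}

\section{Permutations with only finite cycles}\label{s5}

We now reverse the argument. A cycle closes at most once, so the expected sum of the rates $Y_k$ is finite. We show that this is not enough to carry the head across all scales when $\sum_n1/v(n)=\infty$.

The following quantity bounds the progress through $[N,2N)$ that is available at time $n$:
$$S(n,N):=\sum_{j\le n+m(n)/4}\#\{u\in[N,2N):u>n,\ j\le u<j+X_j\}.$$
Put $S^*_N:=\max_{n<2N}(N/n)^{1/2}S(n,N)$ and $\bar v(N):=v(N)+N$.

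\begin{lemma}\label{upper}
We have $\E S^*_N\le C\bar v(N)$ for large $N$.
\end{lemma}

\begin{proof}
If $n\le N/4$, then only indices $j\le2n$ with $X_j>N/2$ contribute. So the maximum over these $n$ is at most
$$N\sum_{j\le N/2}(2N/j)^{1/2}\,1(X_j>N/2),$$
which has mean at most $CN^2F(N/2)\le Cv(N)$.

Now let $N/4<n<2N$, and put $m':=\lceil m(2N)\rceil$. An index $j$ with $b\le X_j\wedge2N<2b$ contributes at most $2b$, and contributes only if $n-2b<j\le n+m'$. Cover $[4N]$ by $2N/b$ consecutive blocks of length $2b+m'$. The range of $j$ meets at most two of them. By Jensen's inequality applied to the exponential, the maximum of $h$ binomial variables of mean $\lambda$ has mean at most $2\lambda+\log h$. Hence the expected maximum of $S(n,N)$ over these $n$ is at most
$$\sum_{b\le2N}4b\Big(2(2b+m')\,\P(X\ge b)+\log\frac{2N}b\Big)\le C\big(v(2N)+m(2N)^2+N\big)\le C\bar v(N).\qedhere$$
\end{proof}

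\begin{proof}[Proof of Theorem \ref{main}$(i)$]
Assume that $\sum_n1/v(n)=\infty$, and suppose that for some $x$,
$$\theta:=\P(\mbox{the cycle of $x$ is infinite})>0.$$
Fix $\eta:=2^{-D-3}$. Only large $k$ with $a_k>x$ are considered, so $H_k\le n_k$ whenever $H_k$ is defined. Put
$$s^*_k:=\E[Y_k;\ n_k<\infty,\ H_k\mbox{ is defined and safe}].$$
On the event $\{\Pi(H_k)=g_{n_k}(H_k)\}$ the cycle of $x$ is finite, and by \eqref{start} its maximum lies in $(n_k,n_k+Am(n_k)]$. So at most $D$ of these events occur, and Lemma \ref{join}$(ii)$ gives
\begin{equation}\label{budget}
\sum_ks^*_k\le2D/\omega.
\end{equation}

\smallskip
\noindent\emph{Case 1: $m(n)/\log n\to\infty$.}
Let $G_k$ be the event that cells $k_0,\ldots,k$ are good and $H_k$ is defined. By Lemma \ref{good}, we can fix $k_0$ so that $G:=\bigcap_{k\ge k_0}G_k$ has probability at least $\theta/2$. By Lemma \ref{safe} and \eqref{budget}, $\sum_ky_k<\infty$.

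Fix a large $N$. Define $\Delta_k:=0$ off $G_k$. On $G_k$, with $n=n_k$, define
$$\Delta_k:=\sum_{j\in O_n\setminus\{H_k\}}1(H_k\lead j)\ \#\{u\in[N,2N):u>n,\ j\le u<j+X_j\}.$$
We claim that
\begin{equation}\label{cover}
\sum_k\Delta_k\ge N\qquad\mbox{on }G\cap\{\Pi(H_{k_0})\le N\}.
\end{equation}
Take $u\in[N,2N)$ and let $j:=h_u(x)$. Then $j\ne H_{k_0}$ and $j\le u<\Pi_j<j+X_j$. Let $k$ be the last index with $n_k\le u$ and $H_k\ne j$. Then $n_k<u$, and the head of $x$ at time $\min(u,n_{k+1})$ is $j$. By (P2), $u$ is counted in $\Delta_k$. This proves \eqref{cover}.

Let $Q_n:=\E[S_N^*\mid\F_n]$. Conditioning on $X_j$ and using Lemma \ref{join}$(i)$, we have on $G_k$
$$\E[\Delta_k\mid\F_{n_k}]\le2Y_k\,(n_k/N)^{1/2}\,Q_{n_k}\,1(n_k<2N).$$
By Lemma \ref{upper} and Doob's inequality, there is $L$, independent of $N$, with $\P(\sup_nQ_n>L\bar v(N))\le\theta/8$. For large $N$ the event in \eqref{cover} has probability at least $3\theta/8$. Therefore
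$$\frac{\theta N}4\le\sum_k\E[\Delta_k;\,Q_{n_k}\le L\bar v(N)]\le CL\bar v(N)\sum_{k:\,a_k<2N}y_k\,(a_k/N)^{1/2}.$$
Divide by $\bar v(N)$ and sum over large $N$. Since $\sum_ky_k<\infty$, we obtain $\sum_NN/\bar v(N)<\infty$. In particular $N/\bar v(N)\to0$, so $\bar v(N)\le2v(N)$ eventually. Thus $\sum_NN/v(N)<\infty$, a contradiction.

\smallskip
\noindent\emph{Case 2: $m(n)\le C_0\log n$ for some $C_0$ and infinitely many $n$.}
By \eqref{un}, $u_n=e^{-(1+o(1))m(n)}$. If $m(n)\le\frac12\log n$ infinitely often, then $\sum_{j\le n}u_j\ge nu_n$ is unbounded, so $\Pi$ is recurrent and $\theta=0$. We may therefore assume that $m(n)>\frac12\log n$ for large $n$. By Lemma \ref{good}, cell $k$ then fails to be good with probability at most $k^{-c}$.

Let $G^*_k$ be the event that cells $k-\lceil2\log_2k\rceil,\ldots,k$ are all good and $H_k$ is defined. Put $y_k^*:=\E[Y_k;G_k^*]$. Then $\P(G_k^*)\ge\theta/2$ for large $k$. Applying \eqref{dom} with $k_0=k-\lceil2\log_2k\rceil$ gives
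$$y_k^*\le C\Big(k^{-2}+\sum_{l\le k}2^{l-k}s_l^*\Big),$$
so $\sum_ky_k^*<\infty$ by \eqref{budget}.

We contradict this using $\mu_i\ge1/M_i$. When $M$ is large, $\P(X>M/2\mid M)\ge\omega/2$. Hence $\P(M>2t)\le2F(t)/\omega$ for large $t$. Let $L$ be a power of $2$. If $N$ is large and $a_k\in[N,2N)$, then $H_k\le3N$ on $G_k^*$, and so
$$y_k^*\ge\frac1{2LN}\,\P\Big(G_k^*,\ \max_{i\le3N}M_i\le2LN\Big)\ge\frac1{2LN}\Big(\frac\theta2-\frac6\omega NF(LN)\Big).$$
Take a large $n$ with $m(n)\le C_0\log n$. There are at least $\frac12\log n$ powers of two $N$ in $[\sqrt n,n/L]$. For each of them, at least $N/m(n)$ values of $k$ have $a_k\in[N,2N)$. Also
$$\sum_{N\le n/L}NF(LN)\le\frac2L\sum_{N\le n/L}\int_{LN/2}^{LN}F(t)\,dt\le\frac{2m(n)}L.$$
It follows that
$$\sum_{k:\,a_k\ge\sqrt n}y_k^*\ge\frac1{2Lm(n)}\Big(\frac\theta4\log n-\frac{12\,m(n)}{\omega L}\Big)\ge\frac1{2L}\Big(\frac\theta{4C_0}-\frac{12}{\omega L}\Big).$$
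For large $L$ the right side is a positive constant. Since $n$ can be arbitrarily large, this contradicts $\sum_ky_k^*<\infty$.

So $\theta=0$ for every $x$, and almost surely all cycles are finite.
\end{proof}

\section{Positive recurrent $P$-biased permutations}\label{s6}

We use two published results. First, by \cite[Proposition 1.7$(i)$]{PT}, the splitting times of the $P$-biased permutation form a renewal process with renewal sequence
$$u_n=\int_0^\infty e^{-x}\,\E\prod_{i=1}^n\big(1-e^{-xW_i/T_i}\big)\,dx.$$
This sequence decreases, and positive recurrence is equivalent to $\lim_nu_n>0$. Second, let $(\xi_i,\zeta_i):=(-\log(1-W_i),-\log W_i)$, $S_n:=\xi_1+\cdots+\xi_n$ and $V(y):=\sum_{n\ge0}\P(S_n\le y)$. Erickson's inequality \cite[Lemma 1]{Er} states that
$$y/\varphi(y)\le V(y)\le2y/\varphi(y)\qquad\mbox{for }y>0.$$
Thus \eqref{GM} is equivalent to $\E V(\zeta)<\infty$. Recall also that the renewal function $V$ is subadditive on $[0,\infty)$.

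\begin{proof}[Proof of Theorem \ref{ram}]
Suppose that $\E V(\zeta)<\infty$. Then $\sum_i\P(S_{i-1}\le2\zeta_i)=\E V(2\zeta)<\infty$. So almost surely
$$W_i/T_i=e^{S_i-\zeta_i}\ge e^{S_{i-1}/2}\qquad\mbox{for all large }i.$$
Since $\liminf_iS_i/i>0$, the product $\prod_{i\ge1}(1-e^{-xW_i/T_i})$ is almost surely positive for every $x>0$. Hence $\lim_nu_n>0$.

Conversely, suppose that $\lim_nu_n>0$. Then $W_i/T_i\to\infty$ with positive probability. On this event $e^{\zeta_i-S_{i-1}}=T_i/W_i+T_{i-1}$ is bounded. So for some $a>0$,
$$\delta:=\P(\zeta_i\le S_{i-1}+a\mbox{ for all }i\ge1)>0.$$
The events
$$\{\zeta_n>S_{n-1}+a\}\cap\{\zeta_{n+i}\le S_{n+i-1}-S_n+a\mbox{ for all }i\ge1\},\qquad n\ge1,$$
are disjoint, because the $n$-th makes $n$ the last index with $\zeta_n>S_{n-1}+a$. By independence, the $n$-th has probability $\delta\,\P(\zeta_n>S_{n-1}+a)$. Summing over $n$ gives $\E V(\zeta-2a)\le1/\delta$. By subadditivity, $\E V(\zeta)\le1/\delta+V(2a)<\infty$.
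\end{proof}

\end{document}
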